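\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}_\nu}
\newcommand{\ap}{\mathscr{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{A short proof of the Patie--Vaidyanathan criterion for the Stieltjes moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Tauberian criterion for moment indeterminacy due to Patie and Vaidyanathan, including their converse to Carleman's criterion. One Fourier inversion bounds the density from below, and one infinite product supplies a function with vanishing moments that fits under this bound. Neither Krein's criterion nor the theory of densities with Gaussian tails is used, and the additional growth hypothesis in the converse is not needed. The argument also yields the Abelian counterpart of the criterion and exhibits measures with the same moments.
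\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\nu$ be a positive measure on $[0,\infty)$ with finite moments of all orders. It is \emph{moment determinate} if no other positive measure on $[0,\infty)$ has the same moments, and \emph{moment indeterminate} otherwise. As in \cite{PV}, the support of $\nu$ is assumed throughout to be unbounded. The moments of positive order are the values at the integers of the holomorphic function
\[
\M(z)=\int_{(0,\infty)}x^z\,\nu(dx),\qquad \Re z>0 .
\]
Background may be found in the monograph \cite{Sch} and the survey \cite{Lin}.

\subsection{The Tauberian criterion, and the converse to Carleman's criterion}

The only fact about the moment problem that we take for granted is Carleman's criterion, see e.g.~\cite[Theorem 2]{Lin}:
\[
\sum^\infty \M(n)^{-\frac1{2n}}=\infty\ \Longrightarrow\ \nu\text{ is moment determinate}.
\]
An omitted lower limit stands for any sufficiently large number, and all asymptotic notation refers to a variable tending to $+\infty$.

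Write $\mathrm C^2_+$ for the set of functions having a continuous, strictly positive second derivative on some interval $(a,\infty)$, $a\geq-\infty$. A function $G\in\mathrm C^2_+$ is \emph{asymptotically parabolic}, written $G\in\ap$, if
\begin{equation}\label{eq:ap}
G''\bigl(u+wG''(u)^{-1/2}\bigr)\sim G''(u)\quad\text{locally uniformly in }w\in\R .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\M(u)\sim e^{G(u)}$ for some $G\in\ap$;
\item with $\eta(u)=\sqrt{(\log\M)''(u)}$, there is $h\in\mathrm L^1(\R)$ such that, for all large $u$,
\[
\bigl|\M\bigl(u+iy/\eta(u)\bigr)\bigr|\leq h(y)\,\M(u),\qquad y\in\R .
\]
\end{enumerate}
Then
\begin{align}
\nu\text{ is moment indeterminate}
&\iff \int^\infty (uG'(u)-G(u))\,G''(u)\,e^{-G'(u)/2}\,du<\infty \label{eq:K}\\
&\iff \int^\infty e^{-G'(u)/2}\,du<\infty \label{eq:I}\\
&\iff \sum^\infty \M(n)^{-\frac1{2n}}<\infty. \label{eq:C}
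\end{align}
\end{theorem}

The proof is completed in Section \ref{sec:proof-main}. The statement contains both parts of Theorem 1.1 of Patie and Vaidyanathan \cite{PV}. They show that \eqref{eq:K} implies indeterminacy, and they obtain the equivalences when, in addition, $\lim ue^{-G'(u)/2}<\infty$. Dropping this hypothesis is only a small gain, since \eqref{eq:I} forces the limit to be zero. Our purpose is to simplify the proof.

We now compare the two arguments. In \cite{PV} the asymptotic behavior of the density is deduced from several theorems of Balkema, Kl\"uppelberg and Stadtm\"uller \cite{BKS}. It is then analyzed by means of the duality theory for $\ap$ and the flat functions of \cite{BKR}, together with the representation theorem for self-neglecting functions \cite{BGT}. Indeterminacy comes from Pedersen's refinement \cite{Ped} of Krein's criterion. None of these results is used here. We prove a lower bound for the density directly, and we write down a second measure with the same moments. It is built from an infinite product whose convergence is exactly condition \eqref{eq:I}. Apart from calculus, the tools are Fourier inversion and the theorems of Cauchy and Vitali.

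The individual ideas have a history. Lemma \ref{lem:lower} is a weak form of \cite[Proposition 3.1]{PV}, and its proof is the saddle-point argument of Daniels \cite{Dan} and of Feigin and Yashchin \cite{FY}, cut down to what we need. Infinite products with prescribed decay are the classical tool for the converse half of the Denjoy--Carleman theorem \cite[Chapter 19]{Rud}. The equivalence of \eqref{eq:K} and \eqref{eq:I} is a continuous form of a computation from the same theory; see \cite[Chapter IV]{Koo}, and \cite{Pak} for related converses to Carleman's criterion. The closest construction to ours that we know is that of Ostrovska \cite{Ost}, who uses Cauchy's theorem to perturb densities bounded below by $Ae^{-\alpha x^\beta}$ with $\beta<\frac12$. Translating a perturbation away from the origin is a device found in \cite{LS}. For perturbations obtained from Krein's condition through Hardy spaces, see \cite{Lop}.

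The variable $u$ in (a) and (b) is real. It is called $n$ in \cite{PV}, where it must also be read as real. To see this, multiply the standard log-normal density by Stieltjes' factor $1+\sin(2\pi\log x)$. Then $\M(z)=e^{z^2/2}(1+e^{-2\pi^2}\sin 2\pi z)$, so (b) holds, and (a) holds along the integers. Yet this density has arbitrarily large zeros, which \cite[Proposition 3.1]{PV} excludes.

\subsection{The Abelian criterion, and the converse to Krein's criterion}

The same construction gives \cite[Theorem 1.2]{PV}, without \eqref{eq:ap} and again without an additional growth hypothesis.

\begin{theorem}\label{thm:abel}
Let $\nu$ be a probability measure, let $G_*\in\mathrm C^2_+$ satisfy $G_*(y)/y\to\infty$, and let $\gamma$ be the inverse of $G_*'$.
\begin{enumerate}
\item Suppose that the tail $\nu((x,\infty))$, or a density $f(x)$ of $\nu$, is $\mathrm O(e^{-G_*(\log x)})$. If $\sum^\infty e^{-\gamma(n)/2}=\infty$, then $\nu$ is moment determinate.
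\item Suppose that $\nu$ has a density $f(x)\asymp e^{-G_*(\log x)}$. Then moment indeterminacy is equivalent to each of
\[
\sum^\infty e^{-\gamma(n)/2}<\infty,\qquad
\int^\infty G_*(y)e^{-y/2}\,dy<\infty,\qquad
\int^\infty\frac{-\log f(x^2)}{1+x^2}\,dx<\infty .
\]
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:proof-abel}. It plays no part in that of Theorem \ref{thm:main}.

\section{Applications}

\subsection{Explicit measures with the same moments}

The proof of Theorem \ref{thm:main} produces a perturbation of $\nu$ out of the values of $G'$ at the integers.

\begin{corollary}\label{cor:explicit}
Assume (a), (b) and \eqref{eq:I}. For a large enough integer $N$, put $x_k=e^{G'(\max(N,k-2))}$, $k\geq0$, and
\[
g(x)=\sin\Biggl(2\sum_{k\geq0}\arctan\sqrt{\frac{x-x_0}{x_k}}\Biggr)\prod_{k\geq0}\frac{x_k}{x_k+x-x_0},\qquad x\geq x_0,
\]
with $g=0$ on $[0,x_0)$. For $|\varepsilon|$ small, the measures $\nu(dx)+\varepsilon g(x)dx$ are positive, are distinct, and have the same moments as $\nu$.
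\end{corollary}

This is read off from the construction in Section \ref{sec:proof-cor}.

\subsection{Log-L\'evy laws}

Let $Y$ be a L\'evy process with no positive jumps, Gaussian coefficient $\sigma^2>0$ and Laplace exponent $\Psi$. Let $\nu$ be the law of $e^{Y_t}$, $t>0$, so that $\M=e^{t\Psi}$. The L\'evy--Khintchine formula gives $\Psi''(u)\to\sigma^2$ and $\Re\Psi(u+iy)\leq\Psi(u)-\sigma^2y^2/2$. Hence (a), (b) and \eqref{eq:I} hold with $G=t\Psi$ and $h(y)=e^{-y^2/4}$. For these laws, Corollary \ref{cor:explicit} makes explicit the indeterminacy found in \cite[Theorem 2.1(1)]{PV}.

\section{Proofs}

We start with two independent lemmas. The first bounds the density from below, and the second constructs the perturbation.

\begin{lemma}\label{lem:lower}
Assume (a) and (b). Then $G'(u)\to\infty$, the measure $\nu$ has a continuous density $f$ on $(0,\infty)$, and there is $c>0$ such that
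\begin{equation}\label{eq:lower}
f(x)\geq c\,e^{G(u)}x^{-u-2}\quad\text{for $x=e^{G'(u)}$ and all large $u$}.
\end{equation}
\end{lemma}

\begin{proof}
For every $b>1$ we have $\M(u)\geq b^u\nu([b,\infty))$ and $\nu([b,\infty))>0$. So $G(u)/u\to\infty$, and the increasing function $G'$ tends to infinity.

Write $x=e^{G'(u)}$, $\eta=\eta(u)$ and $s=G''(u)^{-1/2}$. We have $s=\mathrm o(u)$. Otherwise, for a fixed $b>a$, the number $w=(b-u)/s$ would stay bounded along a sequence on which $u,s\to\infty$, and \eqref{eq:ap} would give the absurd relation $G''(b)\sim s^{-2}\to0$. In particular $u+sw\to\infty$ for each real $w$.

Consider the holomorphic functions
\[
F_u(z)=\frac{\M(u+sz)}{\M(u)}\,x^{-sz},\qquad \Re z>-u/s .
\]
For fixed real $w$, assumption (a), Taylor's formula and \eqref{eq:ap} give
\[
\log F_u(w)=G(u+sw)-G(u)-swG'(u)+\mathrm o(1)\longrightarrow w^2/2 .
\]
Since $\nu$ is positive, $|F_u(z)|\leq F_u(-R)+F_u(R)$ when $|\Re z|\leq R<u/s$. Thus $F_u$ stays bounded on each vertical strip as $u\to\infty$, and it converges on the real axis. By Vitali's theorem, $F_u(z)\to e^{z^2/2}$ locally uniformly in $\C$. Consequently $(s\eta)^2=(\log F_u)''(0)\to1$.

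The function $t\mapsto\M(u+it)$ is the Fourier transform of the image of $r^u\nu(dr)$ under $r\mapsto\log r$, and by (b) it is integrable for large $u$. Hence $\nu$ has a continuous density $f$ on $(0,\infty)$, and
\[
r^{u+1}f(r)=\frac1{2\pi}\int_\R\M(u+it)\,r^{-it}\,dt,\qquad r>0 .
\]
Take $r=x$ and substitute $t=y/\eta$. Dominated convergence, with the majorant $h$, yields
\[
\frac{\eta\,x^{u+1}f(x)}{\M(u)}=\frac1{2\pi}\int_\R F_u\Bigl(\frac{iy}{s\eta}\Bigr)dy\longrightarrow\frac1{2\pi}\int_\R e^{-y^2/2}\,dy>0 .
\]
Finally, by the mean value theorem and \eqref{eq:ap},
\[
\eta\sim 1/s\sim G'(u)-G'(u-s)\leq G'(u)=\log x .
\]
So $\eta\leq x$ for large $u$, and \eqref{eq:lower} follows from (a).
\end{proof}

\begin{lemma}\label{lem:product}
Let $0<x_0\leq x_1\leq\cdots$ satisfy $\sum_k x_k^{-1/2}<\infty$. There is a continuous function $g:[x_0,\infty)\to\R$, not identically zero, such that
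\[
|g(x)|\leq\prod_{k\geq0}\min\Bigl(1,\frac{x_k}{x}\Bigr)
\qquad\text{and}\qquad
\int_{x_0}^\infty x^ng(x)\,dx=0,\quad n=0,1,2,\dots
\]
\end{lemma}

\begin{proof}
Define
\[
\Phi(z)=\prod_{k\geq0}\Bigl(1-\frac{iz}{\sqrt{x_k}}\Bigr)^{-2},\qquad g(x)=\Im\Phi\bigl(\sqrt{x-x_0}\bigr).
\]
The product converges to a holomorphic function on $\Im z>-\sqrt{x_0}$. As $\Phi'(0)=2i\sum_k x_k^{-1/2}$, the function $g$ is not identically zero. For $\Im z\geq0$ we have $|1-iz/\sqrt{x_k}|^2\geq1+|z|^2/x_k$, whence
\[
|\Phi(z)|\leq\prod_{k\geq0}\frac{x_k}{x_k+|z|^2}.
\]
This gives the bound on $g$, because $x_k+x-x_0\geq\max(x_k,x)$. It also shows that $\Phi$ decays faster than every power of $|z|$ in the closed upper half-plane. By Cauchy's theorem on large half-discs, $\int_\R p(t)\Phi(t)\,dt=0$ for every polynomial $p$. Since $\Im\Phi$ is odd on $\R$, the substitution $x=x_0+t^2$ gives
\[
\int_{x_0}^\infty x^ng(x)\,dx=\Im\int_\R t\,(x_0+t^2)^n\,\Phi(t)\,dt=0. \qedhere
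\]
\end{proof}

We next match the product to the lower bound. This step does not involve \eqref{eq:ap}.

\begin{proposition}\label{prop:match}
Let $G\in\mathrm C^2_+$ satisfy $G'(u)\to\infty$.
\begin{enumerate}
\item The integrals in \eqref{eq:K} and \eqref{eq:I} are both finite or both equal to $+\infty$.
\item If they are finite and $\nu$ has a density $f$ on $(0,\infty)$ satisfying \eqref{eq:lower}, then $\nu$ is moment indeterminate.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $N>\max(a,0)$. For $u\geq N$ and $y=G'(u)$, put
\begin{equation}\label{eq:H}
H(y)=\int_N^\infty\bigl(y-G'(v)\bigr)_+\,dv=(u-N)y-G(u)+G(N),
\end{equation}
where $r_+=\max(r,0)$.

(1) In the variable $y$, the integral in \eqref{eq:K} is $\int_{G'(N)}^\infty\bigl(H(y)+Ny-G(N)\bigr)e^{-y/2}\,dy$. The affine term contributes a finite amount, and by Tonelli's theorem
\[
\int_{G'(N)}^\infty H(y)e^{-y/2}\,dy=4\int_N^\infty e^{-G'(v)/2}\,dv .
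\]

(2) Take $N$ so large that \eqref{eq:lower} holds for $u\geq N$. Let $x_k=e^{G'(\max(N,k-2))}$, $k\geq0$. This sequence consists of $N+2$ copies of $x_0=e^{G'(N)}$, followed by the numbers $e^{G'(j)}$, $j\geq N$. By the integral test $\sum_k x_k^{-1/2}<\infty$, so Lemma \ref{lem:product} provides a function $g$.

Every $x\geq x_0$ can be written as $x=e^y$ with $y=G'(u)$ and $u\geq N$. The integrand in \eqref{eq:H} is non-increasing in $v$, so
\begin{align*}
|g(x)|&\leq\Bigl(\frac{x_0}{x}\Bigr)^{N+2}\exp\Bigl(-\sum_{j\geq N}\bigl(y-G'(j)\bigr)_+\Bigr)\\
&\leq\Bigl(\frac{x_0}{x}\Bigr)^{N+2}e^{-H(y)}
= x_0^{N+2}e^{-G(N)}\,e^{G(u)}x^{-u-2}\leq Cf(x)
\end{align*}
for a constant $C>0$. Extend $g$ by zero to $[0,x_0)$. For $0<|\varepsilon|\leq1/C$, the measure $\nu(dx)+\varepsilon g(x)dx$ is positive, differs from $\nu$, and has the same moments.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

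By Lemma \ref{lem:lower} and Proposition \ref{prop:match}, conditions \eqref{eq:K} and \eqref{eq:I} are equivalent and imply indeterminacy. Indeterminacy implies \eqref{eq:C} by Carleman's criterion. To close the cycle, fix $N>\max(a,0)$ with $G'(N)>0$. For $n\geq N$, convexity gives $G(n)\leq G(N)+nG'(n)$. By (a), therefore,
\[
e^{-G'(n)/2}=\mathrm O\bigl(\M(n)^{-\frac1{2n}}\bigr),
\]
and \eqref{eq:C} implies \eqref{eq:I} by the integral test. \qed

\subsection{Proof of Theorem \ref{thm:abel}}\label{sec:proof-abel}

Since $G_*'\to\infty$, we may define, for large $u$,
\[
G(u)=\max_y\,\bigl(uy-G_*(y)\bigr)=u\gamma(u)-G_*(\gamma(u)).
\]
Then $G'=\gamma\to\infty$ and $G\in\mathrm C^2_+$.

(1) For large $n$, and $x$ beyond a fixed $A\geq1$, we have $e^{-G_*(\log x)}\leq e^{G(n+2)}x^{-n-2}$. Use this in $\M(n)=n\int_0^\infty x^{n-1}\nu((x,\infty))\,dx$ or in $\M(n)=\int_0^\infty x^nf(x)\,dx$. In either case, for $A$ large enough and a constant $C$,
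\[
\M(n)\leq A^n+Cn\,e^{G(n+2)}.
\]
For a fixed large $N\geq2$ and $n\geq N$, convexity gives $G(n+2)\leq G(N)+n\gamma(n+2)$. Hence $\M(n)^{1/(2n)}=\mathrm O(e^{\gamma(n+2)/2})$, and Carleman's criterion applies.

(2) At $x=e^{G'(u)}$ we have $e^{-G_*(\log x)}=e^{G(u)}x^{-u}$, so \eqref{eq:lower} holds. The first of the three conditions is \eqref{eq:I}, by the integral test. It implies indeterminacy by Proposition \ref{prop:match}(2), and it is necessary by part (1). The second condition is \eqref{eq:K} in the variable $y=G'(u)$, so it is equivalent to the first by Proposition \ref{prop:match}(1). The third is equivalent to the second, because $-\log f(x^2)=G_*(y)+\mathrm O(1)$ for $y=2\log x$. \qed

\subsection{Proof of Corollary \ref{cor:explicit}}\label{sec:proof-cor}

For real $r$ we have $(1-ir)^{-2}=(1+r^2)^{-1}e^{2i\arctan r}$. So the function in the statement is the one used in the proof of Proposition \ref{prop:match}(2), which applies by Lemma \ref{lem:lower}. \qed

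\end{document}
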